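\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage{hyperref}
\begin{document}

\title{Multimode NOON states with ultracold atoms in the tunneling time of a single atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shortest time in which $N$ bosons, initially in the center of a star-shaped Bose-Hubbard lattice, can be brought into a NOON state of its $L$ outer wells when the energy of the central well is the only control. For fixed $L$, hopping $J$ and interaction $U\neq0$, this time tends to $\pi\hbar/2J$ as $N\to\infty$, which is the time that one atom needs to cross one link. Below this threshold, the fidelity of every protocol is at most $L\sin^{2N}(JT/\hbar)$. Above it, the fidelity can be made to approach one, although the system lies ever deeper in the self-trapping regime. Under the same bound on the hopping, geodesic counterdiabatic driving requires a time that grows factorially with $N$. Our protocol creates a few-atom superposition and amplifies it by counterdiabatic transport of a number-squeezed wave packet. It also yields the optimal generalized NOON probe for multiphase estimation. For fixed $N$ and strong interaction, we give a second, explicit protocol that lasts less than $10\hbar/J$ for all $N$ and $L$. All results are proved for the full many-body Hamiltonian.
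\end{abstract}

\maketitle

\section{Introduction}

A multimode NOON state is a coherent superposition of configurations in which all $N$ particles occupy one and the same mode out of several. Such states allow several phases to be estimated at once with Heisenberg scaling \cite{Humphreys}. Ultracold atoms are natural candidates for their creation, since the interaction separates these configurations from the rest of the spectrum. The same separation, however, makes the tunneling between them extremely slow \cite{Carr}.

Several remedies have been proposed. They include resonance- and chaos-assisted tunneling \cite{Vanhaele}, adiabatic passages \cite{Bychek,Gangat}, and sequences of resonant steps \cite{Unanyan,Tichy}. Dengis, Wimberger and Schlagheck introduced geodesic counterdiabatic driving (GCD) for two modes \cite{DWS1} and extended it to a star of $L$ wells driven through its center \cite{DWS2}. Their protocol saturates the Mandelstam-Tamm bound of an effective two-level model. It still rests on an $N$th-order tunneling process, and a recent application uses it for $N\le8$ and turns to chaos-assisted tunneling beyond \cite{Vortex}.

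Other recent schemes use different resources. Multimode NOON states can be obtained with an auxiliary controller and a measurement \cite{Li}. Two-branch states of $N$ qubits can be encoded in a time $O(\log N/N)$ if the couplings are programmable and one-body rotations are instantaneous \cite{Yin,Shou}. For atoms in a lattice, the one-body rotation is the hopping itself, which is the weakest energy scale in the self-trapping regime. This leaves open how fast a NOON state can be created at a given hopping $J$ and interaction $U$.

In this article we answer this question for large $N$, in the lattice of Ref.~\cite{DWS2} and with the same single control. The minimal time converges to $\pi\hbar/2J$, independently of $U$, of $L$ and of the required fidelity. This value is known as the minimal transfer time of a linear two-level system and of its mean-field counterpart, where a bias can compensate the nonlinearity \cite{Brouzos,Chen}. The mean-field argument does not apply here, because $NU/J$ diverges and the target is not a condensate.

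Section~\ref{sec:model} introduces the model and derives its speed limit. Section~\ref{sec:protocol} constructs a protocol that reaches this limit. Section~\ref{sec:results} compares it with GCD and discusses small particle numbers, metrology and experimental requirements. We conclude in Sec.~\ref{sec:conclusion}. The longer proofs are given in the appendices.

\section{Bose-Hubbard model at fixed hopping}\label{sec:model}

We consider $N$ bosons in a central well $c$ and $L\ge1$ outer wells. With $\hbar=1$ and $n_i=a_i^\dagger a_i$, the Hamiltonian is
\begin{align}
H(t)={}&\frac U2\sum_{i\in\{c,1,\dots,L\}}n_i(n_i-1)+\varepsilon(t)n_c\nonumber\\
&-\sum_{i=1}^L\left(w\,a_i^\dagger a_c+w^*a_c^\dagger a_i\right).\label{eq:H}
\end{align}
In the physical model, $w=J>0$ and $U\ne0$ are constant. The bias $\varepsilon(t)$ is any bounded, piecewise continuous function, with no prescribed limit on its amplitude. We may take $U>0$, since complex conjugation combined with $(-1)^{n_c}$ reverses the signs of $U$ and $\varepsilon$.

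The initial state is $|0\rangle\equiv|N;0,\dots,0\rangle$, with all outer wells empty. The target is
\begin{equation}
|L\text{-NOON}\rangle=\frac{|0;N,0,\dots\rangle+\dots+|0;\dots,0,N\rangle}{\sqrt L},
\end{equation}
or more generally
\begin{equation}\label{eq:target}
|\Phi_\beta\rangle=\cos\beta\,|0\rangle+\sin\beta\,|L\text{-NOON}\rangle,
\end{equation}
with $0<\beta\le\pi/2$. The fidelity $F$ is the squared overlap with the target.

\subsection{Effective hopping}\label{sec:eff}

The bias alone can emulate any piecewise continuous complex hopping with $|w(t)|\le J$, at no cost in time. The substitution $\psi=e^{-i\varphi(t)n_c}\tilde\psi$ replaces $J$ by $Je^{-i\varphi}$ and $\varepsilon$ by $\varepsilon-\dot\varphi$. Every $w$ with $|w|\le J$ is the mean of two numbers $Je^{-i\varphi_\pm}$. We let $\varphi$ alternate rapidly between $\varphi_+$ and $\varphi_-$, with still shorter ramps in between, so that $Je^{-i\varphi(t)}$ converges weakly to $w(t)$. At fixed $N$ the Hilbert space is finite dimensional, and the Dyson series then converges term by term, with a uniform majorant.

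The propagator for $(\varepsilon,w)$ is therefore a norm limit of physical propagators of the same duration. A short bias pulse likewise approximates any phase kick $e^{-i\varphi n_c}$. From now on we use both $\varepsilon(t)$ and $w(t)$ as controls.

\subsection{Quantum speed limit}

We bound the probability that all atoms reach a given well by means of an exponential weight, a device used for particle transport in Ref.~\cite{Faupin}. A time-dependent weight gives the sharp constant.

Let $JT<\pi/2$, $\alpha=Jt$ and $\alpha'=J(T-t)$, and define $\lambda(t)$ by $e^{2\lambda}=\cot\alpha\cot\alpha'$. For $\phi=e^{\lambda n_1}\psi$, the Schr\"odinger equation gives
\begin{equation}
\frac{d\|\phi\|^2}{dt}=2\langle\phi|\dot\lambda n_1+i\sinh\lambda\,(wa_1^\dagger a_c-\text{h.c.})|\phi\rangle,
\end{equation}
because all other terms of $H$ commute with $n_1$. The operator on the right is a one-body operator. It is at most $N$ times its largest single-particle eigenvalue, so that
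\begin{align}
\frac{d}{dt}\ln\|\phi\|^2&\le N\Big(\dot\lambda+\sqrt{\dot\lambda^2+4J^2\sinh^2\lambda}\Big)\nonumber\\
&=NJ(\cot\alpha'-\tan\alpha).
\end{align}
For the last equality, put $D=\sin2\alpha\sin2\alpha'$. Then $\dot\lambda=2J\cos(JT)\sin(\alpha-\alpha')/D$ and $\sinh^2\lambda=\cos^2(JT)/D$, and the square root equals $J\sin(2JT)/D$. It follows that
\begin{equation}
Z(t)=\sum_{n=0}^NP_n(t)\left(\frac{\cos\alpha'}{\sin\alpha}\right)^{n}\left(\frac{\sin\alpha'}{\cos\alpha}\right)^{N-n}
\end{equation}
does not increase, where $P_n$ is the probability that $n_1=n$.

Since $H$ changes $n_1$ by at most one, $P_n=O(t^{2n})$ at short times, and $Z(0^+)=\sin^N(JT)$. At the other end, $Z(T^-)=P_N(T)/\sin^N(JT)$. Hence $P_N(T)\le\sin^{2N}(JT)$. Summing over the outer wells yields
\begin{equation}\label{eq:QSL}
|\langle L\text{-NOON}|\psi(T)\rangle|^2\le L\sin^{2N}(JT)
\end{equation}
for $JT\le\pi/2$. With $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$, an $L$-NOON fidelity $F$ thus requires
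\begin{equation}\label{eq:Tlow}
T\ge\frac{\pi}{2J}-\frac1J\sqrt{\frac{\ln(L/F)}{N}}.
\end{equation}
The proof remains valid if all on-site energies, interactions and hoppings are controlled independently, as long as each hopping has modulus at most $J$.

\section{Shortcut to the speed limit}\label{sec:protocol}

The protocol has three stages. The first creates the $L$ branches with a number $k_0$ of atoms that is large but independent of $N$. The second increases this number to $N-k_0$ in all branches at once. The third empties the central well. Only the second stage takes a nonvanishing time. In this section and in Appendices~\ref{app:seed} and \ref{app:amp} we use units in which $U=1$.

\subsection{Seeding the superposition}

As long as $K=\sum_{i=1}^Ln_i$ is small compared with $N$, the center acts as a reservoir. We insert $n_c=N-K$ and choose $\varepsilon=-N-d(t)$ and $w=-f(t)/\sqrt N$. Up to a c-number, Eq.~\eqref{eq:H} becomes
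\begin{equation}\label{eq:HN}
H=H_*+dK+\sum_{i=1}^L\big(fa_i^\dagger\sqrt{1-K/N}+\text{h.c.}\big),
\end{equation}
with $H_*=\frac12\big(\sum_{i=1}^Ln_i^2+K^2\big)$. Its limit for $N\to\infty$ describes $L$ coupled Kerr oscillators with a common drive,
\begin{equation}\label{eq:h}
h=H_*+dK+\sum_{i=1}^L\big(fa_i^\dagger+f^*a_i\big).
\end{equation}

For constant $d$ and $f$, the control terms are infinitesimally bounded relative to $H_*$. The finite combinations of Fock states therefore form a core for $h$. The operator \eqref{eq:HN}, extended by zero to $K>N$, converges to $h$ on this core. Convergence of self-adjoint operators on a common core implies strong convergence of their propagators (Theorems VIII.21 and VIII.25 of Ref.~\cite{RS}). A fixed piecewise constant control of $h$ is thus reproduced by the lattice as $N\to\infty$, and it satisfies $|w|\le J$ for large $N$.

The drive in Eq.~\eqref{eq:h} can be arbitrarily strong, because the hopping is enhanced by $\sqrt N$. In Appendix~\ref{app:seed} we deduce the following property.

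\medskip\noindent\textbf{(I)} \emph{Let $\chi$ and $\chi'$ be normalized states of the $L$ oscillators that are invariant under permutations of the wells. For any $\tau,\delta>0$, there is a piecewise constant control $(d,f)$ of duration less than $\tau$ that takes $\chi$ to within a distance $\delta$ of $\chi'$, up to a global phase.}\medskip

We fix $0<\eta<J$ and a large $k_0$, and define the normalized single-mode state
\begin{equation}
|G\rangle\propto\sum_{n\ge1}\exp\left[-\frac{(n-k_0)^2}{2\sqrt{\eta k_0}}\right]|n\rangle .
\end{equation}
Let $|G\rangle_i$ denote this state in well $i$, with the other outer wells empty. The first stage uses (I) to take $|0\rangle$ to the seed
\begin{equation}\label{eq:seed}
\cos\beta\,|0\rangle+\frac{\sin\beta}{\sqrt L}\sum_{i=1}^L|G\rangle_i .
\end{equation}

\subsection{Counterdiabatic amplification}

The second stage moves the mean occupation $k(t)$ of the seeded well from $k_0$ to $N-k_0$. We define
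\begin{equation}
m=\frac{k(N-k)}{N},\qquad\sigma=(\eta m)^{1/4},
\end{equation}
and prescribe the velocity $v=\dot k$ by
\begin{equation}\label{eq:v}
\frac1v=\frac{1}{2(J-\eta)\sqrt{Nm}}+\frac1{m^{9/8}}.
\end{equation}
The controls are
\begin{equation}\label{eq:controls}
\varepsilon=2k-N,\qquad w=\frac{\sigma^4-iv/2}{\sqrt{Nm}}.
\end{equation}
They are admissible, since $m\le N/4$ gives $|w|\le\eta/2+(J-\eta)$.

Each ingredient has a simple role. The bias is the mean-field compensation of Ref.~\cite{Brouzos}, and it keeps the seeded well resonant with the center, as in autoresonance \cite{Fajans}. The empty wells are then detuned by $k$ and stay empty. The real part of $w$, together with the interaction, forms a harmonic trap in Fock space whose ground state has width $\sigma$. This trap prevents the phase diffusion that mean-field theory ignores. The imaginary part of $w$ is a counterdiabatic term \cite{Berry} that translates this ground state with velocity $v$.

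Away from the endpoints, the first term of Eq.~\eqref{eq:v} dominates at large $N$, and $k$ follows a single-particle Rabi oscillation. The second term slows the sweep where few atoms are involved. Using $\int_0^Ndk/\sqrt{Nm}=\pi$ and $m\ge\min(k,N-k)/2$, we find the duration
\begin{equation}\label{eq:T2}
T_2=\int_{k_0}^{N-k_0}\frac{dk}{v}\le\frac{\pi}{2(J-\eta)}+35\,k_0^{-1/8}.
\end{equation}

Let $|\Gamma_k\rangle_i$ have the amplitudes $(\pi\sigma^2)^{-1/4}e^{-(n_i-k)^2/2\sigma^2}$ for $0\le n_i\le N$, with all remaining atoms in the center. Appendix~\ref{app:amp} proves an error bound that is uniform in $N$.

\medskip\noindent\textbf{(II)} \emph{There are constants $C$ and $k_*$, depending only on $L$, $J$ and $\eta$, such that for all $k_0\ge k_*$ and $N>2k_0$ the sweep \eqref{eq:controls} maps}
\begin{equation}
|\Gamma_{k_0}\rangle_i\mapsto e^{i\gamma}|\Gamma_{N-k_0}\rangle_i,\qquad|0\rangle\mapsto e^{i\gamma_0}|0\rangle,
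\end{equation}
\emph{with real $\gamma$, $\gamma_0$ and errors of norm at most $Ck_0^{-1/8}$.}\medskip

By permutation symmetry, $\gamma$ does not depend on $i$. As $N\to\infty$, the distance between $|\Gamma_{k_0}\rangle_i$ and $|G\rangle_i$ tends to a limit that vanishes for $k_0\to\infty$. The same holds for $|\Gamma_{N-k_0}\rangle_i$ and the state with $|G\rangle$ in the center and all other atoms in well $i$.

\subsection{Emptying the central well}

In branch $i$, well $i$ is now the reservoir. We choose $\varepsilon=N+d(t)$ and $w=-f^*(t)/\sqrt N$. The Hamiltonian of the pair $(c,i)$ is then Eq.~\eqref{eq:HN} for a single oscillator, with $K=n_c$. By (I), a control of arbitrarily short duration takes $|G\rangle$ arbitrarily close to $n_c=0$ when $N$ is large.

The other wells do not disturb this step. The coupling to them, applied to a state of the pair, has norm $|f|\sqrt{(L-1)\langle n_c\rangle/N}$. Along the evolution of the pair, $d\langle n_c\rangle/dt\le2|f|\sqrt{\langle n_c\rangle}$, so $\langle n_c\rangle$ is bounded uniformly in $N$. Duhamel's formula bounds the resulting error by $O(N^{-1/2})$.

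The branch $|0\rangle$ couples only to the symmetric state $|1\rangle$ with one outer atom. The coupling is $f^*\sqrt L$, and $|1\rangle$ lies lower by $\Delta=2N-1+d$. On each interval of constant control, $|0\rangle+(f^*\sqrt L/\Delta)|1\rangle$ is an eigenvector up to a residual $O(1/N)$. This branch therefore only acquires a phase, which a final kick $e^{-i\varphi n_c}$ aligns with that of the other branches.

It remains to choose the parameters in the right order. Given $T>\pi/2J$ and a tolerance $\delta$, we first take $\eta$ such that $\pi/[2(J-\eta)]<T$. We then take $k_0$ so large that the bound \eqref{eq:T2} is below $T$ and the errors of the second stage are below $\delta$. Next, (I) provides first and third stages with errors below $\delta$ that fit into the remaining time. These choices are independent of $N$. Any unused time is spent at the start with $w=0$.

By linearity, the distance to $|\Phi_\beta\rangle$ is then at most a constant times $\delta$ for all large $N$, up to a global phase. Finally, for each such $N$, we realize $(\varepsilon,w)$ by the bias alone as in Sec.~\ref{sec:eff}.

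\section{Results and discussion}\label{sec:results}

\subsection{Minimal time for $L$-NOON states}

We restore $\hbar$ and $U$ and collect the two bounds.

\medskip\noindent\textbf{Main result.} \emph{Fix $L\ge1$, $J>0$ and $U\neq0$. Let $F_N(T)$ be the supremum of the $L$-NOON fidelity at time $T$ over all biases $\varepsilon(t)$. Then}
\begin{equation}
\begin{aligned}
F_N(T)&\le L\sin^{2N}(JT/\hbar)&&\text{if }T<\pi\hbar/2J,\\
\lim_{N\to\infty}F_N(T)&=1&&\text{if }T>\pi\hbar/2J.
\end{aligned}
\end{equation}
\emph{In particular, the infimum $T_N(F)$ of the times in which a fidelity $F\in(0,1)$ can be reached satisfies}
\begin{equation}\label{eq:main}
\lim_{N\to\infty}T_N(F)=\frac{\pi\hbar}{2J}.
\end{equation}
\emph{Equation \eqref{eq:main} also holds for the target $|\Phi_\beta\rangle$ if $\cos^2\beta<F<1$.}\medskip

For the last statement, Eq.~\eqref{eq:QSL} shows that the fidelity with $|\Phi_\beta\rangle$ is asymptotically at most $\cos^2\beta$ below the threshold. The case $L=1$, $\beta=\pi/4$ is the usual NOON state of a double well.

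For comparison, GCD is implemented in Ref.~\cite{DWS2} with the effective parameters
\begin{equation}
J_{\rm eff}^N=U_{\rm eff}^{N-1}\left[\frac{J^N}{U^{N-1}}+i\hbar\Omega\frac{(N-1)!}{N}\right],
\end{equation}
where $|\Omega|\simeq\pi/2T$ and $U_{\rm eff}\simeq U$. Taking the modulus gives
\begin{equation}
T_{\rm GCD}\gtrsim\frac{\pi\hbar}{2|J_{\rm eff}|}\,\frac{(N-1)!}{N}\left|\frac{U_{\rm eff}}{J_{\rm eff}}\right|^{N-1}.
\end{equation}
At bounded hopping, this time grows factorially with $N$. Keeping it fixed would require $|J_{\rm eff}|\simeq N|U_{\rm eff}|/e$, which is outside the self-trapping regime. The two-level speed limit saturated by GCD thus exceeds that of the full lattice by a factorially large factor.

The number of wells drops out of Eq.~\eqref{eq:main}. The center can be emptied at the enhanced rate $J\sqrt L$, but in each branch of a NOON state all atoms must pass through a single link.

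\subsection{Small particle numbers}

The self-trapping regime can also be reached by increasing $U/J$ at fixed $N$, where the GCD time grows as $(U/J)^{N-1}$ at given hopping. In this limit the atoms can be moved one at a time, as is known for two modes \cite{Unanyan,Tichy}. The star has an additional resonance at the second atom, which Appendix~\ref{app:steps} overcomes by amplitude amplification.

The result is an explicit sequence of constant biases and phase kicks. For any fixed $N$ and $L$, it prepares $|L\text{-NOON}\rangle$ with infidelity $O(J^2/U^2)$. Its duration is below $\pi^2\hbar/2J$ for $N\le2$, and
\begin{equation}\label{eq:finite}
T<\frac\hbar J\left(\frac{\pi^2}{2}+\frac{7}{\sqrt{N-1}}\right)<\frac{10\hbar}{J}
\end{equation}
for $N\ge3$ and all $L$. The constant in the infidelity depends on $N$ and $L$.

Since the bias can reduce the effective hopping at will, this also shows that $T_N(F)$ is finite for every $N$ at any $U\ne0$. Together with Eq.~\eqref{eq:main}, it follows that $T_N(F)$ is bounded over all particle numbers.

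\subsection{Quantum Fisher information}

For the estimation of $L$ phases relative to the center, the best state of the form \eqref{eq:target} has $\cos^2\beta=1/(1+\sqrt L)$ \cite{Humphreys}. The Fisher matrix of a pure state is $\mathcal F_{ij}=4\,{\rm Cov}(n_i,n_j)$. Because $0\le n_i/N\le1$, the matrix $\mathcal F/N^2$ is continuous in the state, uniformly in $N$. For our protocol it therefore tends to $4(a^2\delta_{ij}-a^4)$, with $a^2=1/(L+\sqrt L)$. The Cram\'er-Rao bound on the total variance becomes
\begin{equation}
{\rm Tr}\,\mathcal F^{-1}=[1+o(1)]\,\frac{L(1+\sqrt L)^2}{4N^2}.
\end{equation}
The value of Ref.~\cite{Humphreys}, including its prefactor, is thus reached after any fixed preparation time above $\pi\hbar/2J$.

\subsection{Experimental challenges}

Equation~\eqref{eq:main} is an asymptotic statement. The sweep \eqref{eq:controls} is explicit, but the pulses of the first and third stages come from nested limits. We have not estimated their complexity or the rate of convergence in Eq.~\eqref{eq:main}, and we report no numerical simulations.

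The bias must also be large and fast, in particular when it emulates the effective hopping. In a real lattice, higher bands restrict both its amplitude and its bandwidth. Like Ref.~\cite{DWS2}, we have assumed equivalent outer wells, a known atom number and no losses. The lower bound \eqref{eq:Tlow} does not need equivalent wells and is unaffected by restrictions on the bias.

\section{Conclusion}\label{sec:conclusion}

We have shown that self-trapping imposes no asymptotic time penalty on the creation of multimode NOON states. With constant hopping and interaction and one driven well, the optimal fidelity jumps from zero to one at $T=\pi\hbar/2J$ in the limit of many atoms. The gain over collective tunneling comes from creating the superposition with few atoms and then filling its branches by resonant first-order tunneling. The size of the finite-$N$ correction, and the optimal time for a bias of limited bandwidth, remain open.

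\appendix

\section{Control of the seed in arbitrarily short time}\label{app:seed}

Here we prove (I). The use of large displacements to enhance a Kerr term follows Ref.~\cite{Yuan}. The generation of polynomial phases follows Ref.~\cite{Lloyd} and the saturation method of Refs.~\cite{Duca,Beauchard}. What has to be shown here is that one common drive controls the whole symmetric subspace of the $L$ oscillators.

We write $a_i=(x_i+ip_i)/\sqrt2$ and work in $L^2(\mathbb R^L)$. Let $\mathcal G$ be the set of unitaries that, up to global phases, are strong limits of propagators of $h$ whose durations tend to zero. This set is closed under products and strong limits. We call an operator $A$ \emph{available} if $e^{-itA}\in\mathcal G$ for all real $t$.

All limits of generators below hold on Schwartz functions, which form a core for each operator involved. They therefore imply strong convergence of the exponentials \cite{RS}. By the Trotter formula, real linear combinations of available quadratic operators are available.

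\subsection{Quadratic operators}

Short pulses with large $d$ or $f$ make $K$, $X=\sum_ix_i$ and $\sum_ip_i$ available. We can thus conjugate with the displacement $x_i\to x_i+\lambda$, under which $n_i\to n_i+\lambda x_i+\lambda^2/2$. Up to a constant,
\begin{equation}
H_*-\tfrac12(L+1)\lambda^2K\;\to\;\tfrac12\lambda^2Q+O(\lambda),
\end{equation}
where $Q=|x|^2+X^2$. Evolving for a time $2t/\lambda^2$ and letting $\lambda\to\infty$ gives $e^{-itQ}\in\mathcal G$ for $t\ge0$.

We decompose $x=y+\xi(1,\dots,1)$, with $\xi=X/L$ and $\sum_iy_i=0$. Let $K_\parallel$ and $K_\perp=K-K_\parallel$ count the quanta in the symmetric mode and in its complement. Then $Q=|y|^2+(L+1)X^2/L$. A quarter period of $K$ turns $Q$ into the same form $Q'$ in the momenta, and
\begin{equation}
Q+Q'=2K_\perp+2(L+1)K_\parallel+\text{const}.
\end{equation}
This operator generates a periodic evolution, so it is available for both signs of $t$. Hence $K_\perp$ and $K_\parallel$ are available. So is $Q$, since $-Q=Q'-(Q+Q')$.

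Conjugating $Q$ with a quarter period of $K_\perp$ and subtracting the result from $Q$ gives $|y|^2-|p_y|^2$. Adding $2K_\perp$ isolates $|y|^2$. Thus $|y|^2$, $\xi^2$, $|x|^2$ and $|p|^2$ are available. The dilations $x\to\lambda x$, $p\to p/\lambda$ are products of the shears generated by $|x|^2$ and $|p|^2$, and they too belong to $\mathcal G$.

\subsection{Symmetric phases}

Under a dilation, $8H_*/\lambda^4$ converges to $R=\sum_ix_i^4+|x|^4$. Therefore $e^{-itR}\in\mathcal G$ for $t\ge0$. A displacement turns $R$ into
\begin{equation}
R+4\lambda\Big(\sum_ix_i^3+X|x|^2\Big)
\end{equation}
plus a combination of $|x|^2$, $X^2$, $X$ and $1$, which we can cancel exactly. Taking times proportional to $1/|\lambda|$ and $\lambda\to\pm\infty$ shows that the cubic polynomial is available. With $Y_j=\sum_iy_i^j$, it reads
\begin{equation}\label{eq:cubic}
Y_3+(L+3)\xi Y_2+L(L+1)\xi^3 .
\end{equation}

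Let $\mathcal P$ be the real vector space of available symmetric polynomials in $x$. For $g\in\mathcal P$,
\begin{equation}
e^{i\lambda g}e^{-it|p|^2/\lambda^2}e^{-i\lambda g}=e^{-it|p/\lambda-\nabla g|^2}\to e^{-it|\nabla g|^2}.
\end{equation}
By polarization, $\mathcal P$ is closed under
\begin{equation}
\langle g,g'\rangle\equiv\nabla g\cdot\nabla g'=\tfrac1L\partial_\xi g\,\partial_\xi g'+\nabla_yg\cdot\nabla_yg'.
\end{equation}
Since $\langle\xi^2,g\rangle=(2/L)\xi\partial_\xi g$, the space $\mathcal P$ contains each component of $g$ that is homogeneous in $\xi$. From Eq.~\eqref{eq:cubic} we obtain $Y_3,\ \xi Y_2,\ \xi^3\in\mathcal P$.

Let $\mathcal A$ be the set of polynomials $b(y)$ with $\xi b\in\mathcal P$. It contains $1$ and $Y_2$. Products $\langle\cdot,\cdot\rangle$ with $\xi$ and $\xi^3$ show that $\xi^jb\in\mathcal P$ for all $j\ge0$ and $b\in\mathcal A$. For $b,b'\in\mathcal A$ we have
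\begin{align}
\langle\xi^2b,\xi b'\rangle&=\tfrac2L\xi bb'+\xi^3\langle b,b'\rangle,\\
\langle Y_3,\xi b\rangle&=\xi\langle Y_3,b\rangle .
\end{align}
Hence $\mathcal A$ is an algebra, and it is stable under $\langle Y_3,\cdot\rangle$. The identity
\begin{equation}
\langle Y_3,Y_j\rangle=3j\,(Y_{j+1}-Y_2Y_{j-1}/L),
\end{equation}
with $Y_1=0$, gives $Y_j\in\mathcal A$ for all $j$ by induction. As $\xi$ and the $Y_j$ generate the symmetric polynomials, $\mathcal P$ contains all of them.

Every real, measurable, symmetric function $\varphi(x)$ is an almost everywhere limit of symmetric polynomials, by the theorems of Lusin and Weierstrass. Dominated convergence then gives $e^{i\varphi(x)}\in\mathcal G$.

\subsection{Arbitrary symmetric states}

A symmetric wave function is determined by its restriction to the region $x_1<\dots<x_L$. We approximate $\chi$ there by a step function on disjoint boxes. For a large integer $M$, we round the probabilities of the boxes to multiples of $1/M$ and cut each box into the corresponding number of equal slabs. Doing the same for $\chi'$, we may assume
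\begin{equation}
\chi=\sum_{l=1}^M\frac{e^{i\theta_l}\chi_l}{\sqrt M},\qquad\chi'=\sum_{l=1}^M\frac{e^{i\theta'_l}\chi'_l}{\sqrt M}.
\end{equation}
Here $\chi_l$ and $\chi'_l$ are the normalized, symmetrized indicators of two families of disjoint boxes, $B_l$ and $B'_l$.

Let $x\mapsto D_lx+c_l$ map $B_l$ onto $B'_l$, with $D_l$ diagonal and positive. Let $\mathcal T_l$ be the induced unitary, and put $g_l=\frac12x\cdot(D_l-1)x+c_l\cdot x$. Completing the square in the free propagator gives
\begin{equation}
e^{-i|p|^2/2\lambda}e^{i\lambda g_l}=e^{i\lambda g'_l}\,\mathcal T_l\,e^{-ip\cdot D_l^{-1}p/2\lambda},
\end{equation}
with $g'_l=\frac12[|x|^2-(x-c_l)\cdot D_l^{-1}(x-c_l)]$. The last factor tends strongly to the identity as $\lambda\to\infty$.

We take $\varphi=\lambda g_l$ on $B_l$ and $\varphi'=\theta'_l-\theta_l-\lambda g'_l$ on $B'_l$. We extend both functions symmetrically and set them to zero elsewhere. Then $e^{i\varphi'}e^{-i|p|^2/2\lambda}e^{i\varphi}\chi\to\chi'$. All three factors belong to $\mathcal G$, which proves (I).

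\section{Error bound for the amplification}\label{app:amp}

Here we prove (II) by constructing a corrected wave packet, in the spirit of semiclassical and superadiabatic expansions \cite{Hagedorn,Berry90}. The small parameter is $\kappa=m^{-1/8}\le\kappa_0\equiv(k_0/2)^{-1/8}$. Constants depend only on $L$, $J$ and $\eta$.

\subsection{Moving frame}

We consider branch $1$ and write $n=n_1$, $\nu=(n_2,\dots,n_L)$ and $s=\sum_{j\ge2}\nu_j$. Let $u=(n-k)/\sigma$. A smooth function $\phi(u,\nu,t)$ defines a lattice state $\sigma^{-1/2}\phi$ by evaluation at the physical points $0\le n\le N-s$. At these points, $i\partial_t-H$ acts exactly as $i\partial_t-\mathcal H$, where, up to a real c-number,
\begin{align}
\mathcal H={}&\sigma^2u^2-ks+\sigma us+\tfrac12\Big(s^2+\sum_{j\ge2}\nu_j^2\Big)\nonumber\\
&+i\frac v\sigma\partial_u+i\frac{\dot\sigma}{\sigma}\Big(u\partial_u+\frac12\Big)\nonumber\\
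&-zA_-e^{-\partial_u/\sigma}-z^*A_+e^{\partial_u/\sigma}\nonumber\\
&-\frac1{\sqrt k}\sum_{j\ge2}\big(zB_-a_j^\dagger+z^*B_+a_j\big).\label{eq:frame}
\end{align}
Here $z=\sigma^4-iv/2$ and
\begin{align}
B_-&=\sqrt{1-\tfrac{\sigma u+s-1}{N-k}},&A_-&=B_-\sqrt{1+\tfrac{\sigma u}{k}},\nonumber\\
B_+&=\sqrt{1-\tfrac{\sigma u+s}{N-k}},&A_+&=B_+\sqrt{1+\tfrac{\sigma u+1}{k}}.
\end{align}
No boundary terms arise, because these factors vanish for hops from unphysical points.

We say that a coefficient has \emph{size} $\kappa^a$ if its $r$th time derivative is bounded by $C_r\kappa^{a-r}$ for every $r\ge0$. We have $|\partial_km|\le1$, $|\partial_k^2m|\le1/m$ and $k,N-k\ge m$. Equation~\eqref{eq:v} gives $v\le\kappa^{-9}$ and $|\partial_k^rv|\le C_rv/m^r$. Each derivative $\partial_t=v\partial_k$ therefore costs a factor $v/m\le\kappa^{-1}$, and the sizes are
\begin{align}
&\sigma^{\pm1}:\ \kappa^{\mp2},\qquad v,\ z:\ \kappa^{-9},\qquad\dot\sigma/\sigma:\ \kappa^{-1},\nonumber\\
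&k^{-1},\ (N-k)^{-1}:\ \kappa^8,\qquad z/\sqrt k:\ \kappa^{-5}.
\end{align}

We expand the shifts and the square roots in Eq.~\eqref{eq:frame} to fourth order. The first order of the shifts cancels $i(v/\sigma)\partial_u$, and the second order gives $-\sigma^2\partial_u^2$. Dropping another real c-number, the truncated operator is $H_0+W$, with
\begin{equation}
H_0=\sigma^2(u^2-\partial_u^2-1)-ks .
\end{equation}
The operator $W$ is a polynomial in $u$, $\partial_u$, $a_j$ and $a_j^\dagger$. Its terms that conserve $s$ have size $\kappa^{-3}$. Indeed, the higher orders of the shifts start with $v/\sigma^3$ and $\sigma^4/\sigma^4$, and any correction to a square root multiplies $z$ by a factor of size $\kappa^6$. Its terms that change $s$ by one have size $\kappa^{-5}$.

We only use functions $\phi$ in the span of Hermite functions of index $p$ with $p+s\le p_{\max}$. The integer $p_{\max}$ is fixed by the six steps below, independently of $k_0$ and $N$. For such $\phi$ with bounded coefficients, the truncation error at physical points is at most $C\kappa e^{-u^2/4}$, since $z/\sigma^5$ has size $\kappa$. For the square roots we use that the Taylor remainder of $\sqrt{1+x}$ is bounded by $C|x|^5$ for all $x\ge-1$.

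\subsection{Corrections to the wave packet}

The eigenvalues of $H_0$ are $2\sigma^2p-ks$. For large $k_0$ we have $2\sigma^2p_{\max}\le k/2$, so on our subspace the kernel of $H_0$ is spanned by $\phi_0=\pi^{-1/4}e^{-u^2/2}\delta_{s,0}$. On the complement of $\phi_0$, the inverse of $H_0$ has size $\kappa^4$ for $s=0$ and $\kappa^8$ for $s\ge1$.

We define two classes of vectors. In $\mathcal S_j$, the component with $s$ atoms in the other wells has size $\kappa^{j+2s}$. In $\mathcal R_j$, it has size $\kappa^{j-4}$ for $s=0$ and $\kappa^{j+2s-8}$ for $s\ge1$. They have two properties.

(a) On the complement of $\phi_0$, $H_0^{-1}$ maps $\mathcal R_j$ to $\mathcal S_j$.

(b) $W$, $\partial_t$ and multiplication by a scalar of size $\kappa^{-3}$ map $\mathcal S_j$ to $\mathcal R_{j+1}$.

To check (b), note that terms which conserve or lower $s$ produce a component $s$ of size $\kappa^{j+2s-3}$. Terms which raise $s$ produce a component $s\ge1$ of size $\kappa^{j+2s-7}$. Both are allowed in $\mathcal R_{j+1}$.

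Suppose now that $\phi-\phi_0\in\mathcal S_1$, that the complex scalar $E(t)$ has size $\kappa^{-3}$, and that
\begin{equation}
\rho\equiv(i\partial_t+E-H_0-W)\phi\in\mathcal R_j
\end{equation}
for some $j\ge1$. By (b), this holds with $j=1$ for $\phi=\phi_0$ and $E=0$. We split $\rho=\zeta\phi_0+\rho_\perp$, where $\zeta$ has size $\kappa^{j-4}$, and set $\phi'=\phi+H_0^{-1}\rho_\perp$ and $E'=E-\zeta$. The new residual is
\begin{equation}
\rho'=-\zeta(\phi-\phi_0)+(i\partial_t+E'-W)H_0^{-1}\rho_\perp .
\end{equation}
It belongs to $\mathcal R_{j+1}$. After six steps the residual is in $\mathcal R_7$, and all its components are $O(\kappa)$.

\subsection{Comparison with the exact evolution}

Let $\Psi(t)$ be the lattice state defined by the final $\phi$. Sums over $n$ are Riemann sums with spacing $1/\sigma=O(\kappa^2)$. We therefore have $\|\Psi-\Gamma_k\|=O(\kappa)$, $\|\Psi\|=1+O(\kappa)$, and, including the truncation error,
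\begin{equation}
\|(i\partial_t+E-H)\Psi\|\le C\kappa_0 .
\end{equation}
Here the dropped real c-numbers are absorbed into $E$.

Put $\mu(t)=\exp(-i\int_0^tE\,dt')$ and $\bar\mu=\max_t|\mu(t)|$, and let $V(t)$ be the exact propagator. Since $T_2$ is bounded by Eq.~\eqref{eq:T2}, Duhamel's formula gives
\begin{equation}
\|\mu(t)\Psi(t)-V(t)\Psi(0)\|\le C\bar\mu\kappa_0 .
\end{equation}
As $V$ is unitary, this implies first $\bar\mu\le1+C\kappa_0$ and then $|\mu(T_2)|=1+O(\kappa_0)$. This proves the first part of (II).

For the branch $|0\rangle$, we let $s=K$ count the atoms in all outer wells, and there is no variable $u$. Up to a c-number,
\begin{equation}
H=-2ks+H_*-\frac1{\sqrt m}\sum_{j=1}^L\big(za_j^\dagger\sqrt{1-s/N}+\text{h.c.}\big).
\end{equation}
We take $H_0=-2ks$ and $\phi_0=|0\rangle$. The coefficient $z/\sqrt m$ has size $\kappa^{-5}$, so (a) and (b) hold again. The same argument proves the second part.

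\section{Resonant steps at strong interaction}\label{app:steps}

Let $X_q$ be the part of $\sum_ia_i^\dagger a_c$ that acts on configurations with $n_i-n_c=q$. It changes the diagonal energy by $U(q+1)-\varepsilon$. For the constant bias $\varepsilon=U(q+1)$, all other hopping terms oscillate at nonzero multiples of $U$ in the interaction picture. An integration by parts shows that, over a time $O(1/J)$ and at fixed $N$ and $L$, the propagator is that of $-J(e^{i\varphi}X_q+\text{h.c.})$ up to $O(J/U)$. The phase $\varphi$ is set by kicks.

For $j\ge1$, let $|j\rangle$ be the normalized symmetric state with $j$ atoms in one outer well and $N-j$ in the center. Then $|N\rangle=|L\text{-NOON}\rangle$. From $|j\rangle$, adding an atom to the occupied well has $q=2j-N$, and adding it to an empty well has $q=j-N$. For $j\neq1$, the span of $|j\rangle$ and $|j+1\rangle$ is therefore invariant under $X_{2j-N}$ and its adjoint.

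The coupling within this span is $Jh_j$, with $h_j=\sqrt{(j+1)(N-j)}$, multiplied by $\sqrt L$ for $j=0$. A pulse of duration at most $\pi/2Jh_j$ thus performs the step $j\to j+1$. Since $[x(N+1-x)]^{-1/2}$ is convex,
\begin{equation}\label{eq:sum}
\sum_{j=0}^{N-1}\frac{\pi}{2Jh_j}<\frac\pi{2J}\int_0^{N+1}\!\frac{dx}{\sqrt{x(N+1-x)}}=\frac{\pi^2}{2J}.
\end{equation}

The step $j=1$ is exceptional when $N\ge3$ and $L\ge2$. The operator $X_{2-N}$ then also couples $|2\rangle$ to the symmetric state $|2,1\rangle$, which has a third atom in another well. The chain $|1\rangle$, $|2\rangle$, $|2,1\rangle$ is closed, with couplings $g_1=Jh_1$ and $g_2=J\sqrt{(N-2)(L-1)}$. We define $\Lambda=\sqrt{g_1^2+g_2^2}$, $\sin\theta=g_1/\Lambda$, and
\begin{equation}
|b\rangle=(g_1|1\rangle+g_2|2,1\rangle)/\Lambda .
\end{equation}
A pulse of duration $\pi/2\Lambda$ maps $|b\rangle$ to $|2\rangle$, so it suffices to prepare $|b\rangle$.

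We do this by exact amplitude amplification \cite{Brassard} in the span of $|0\rangle$, $|1\rangle$ and $|2,1\rangle$. On this space, a pulse of $X_{2-N}$ of duration $\pi/\Lambda$ equals $1-2|b\rangle\langle b|$. The kick $(-1)^{n_c}$ equals $\pm(1-2|0\rangle\langle0|)$. Conjugating the kick with a pulse of $X_{-N}$ gives the reflection for any state $|\chi\rangle$ in the span of $|0\rangle$ and $|1\rangle$. This takes at most $\pi/(J\sqrt{NL})\le\sqrt2\pi/\Lambda$.

Let $r=\lceil\pi/4\theta-1/2\rceil$. Since $\pi/(4r+2)\le\theta$, we can choose $|\chi\rangle$ with $|\langle b|\chi\rangle|=\sin[\pi/(4r+2)]$. We prepare this state in place of the step $j=0$. Each pair of reflections then rotates it toward $|b\rangle$ by $\pi/(2r+1)$, so $r$ pairs give exactly $|b\rangle$ up to a phase.

With $r\le\pi\Lambda/4g_1+1/2$ and $\Lambda\ge g_1$, the reflections take at most
\begin{equation}
(1+\sqrt2)\frac{\pi r}{\Lambda}\le(1+\sqrt2)\Big(1+\frac\pi2\Big)\frac{\pi}{2g_1}<\frac{7}{J\sqrt{N-1}}.
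\end{equation}
The pulse from $|b\rangle$ to $|2\rangle$ is no longer than the term $j=1$ of Eq.~\eqref{eq:sum}. Adding the two bounds gives Eq.~\eqref{eq:finite}.

\end{document}
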